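\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\simplex}[2]{\Delta^{#1}(#2)}
\newcommand{\face}[2]{\sigma^{(#1)}(#2)}

\begin{document}

\title{A short proof of the topological product Tverberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen, McCourt, McGinnis, and Zerbib extended the topological Tverberg theorem to simplices whose vertices form an $m$-dimensional array. We give a one-page proof of their theorem, for all prime powers. The configuration space is a join of finite sets, and the test map is given by an explicit formula. For the $3\times 3$ array and maps to $\R^3$, the proof is a single application of the Borsuk--Ulam theorem on $S^5$.
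\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $\Delta(n)$ for the simplex with $n$ vertices. By a theorem of Tverberg \cite{Tve}, if $n>(d+1)(p-1)$, then every affine map $\Delta(n)\to\R^d$ sends some $p$ points, taken from pairwise disjoint faces, to the same point. The topological Tverberg theorem says that continuity of the map suffices when $p$ is a prime power. It is due to B\'ar\'any, Shlosman, and Sz\H{u}cs \cite{BSS} for primes, and to \"Ozaydin \cite{Oz} and Volovikov \cite{Vol} in general. The survey \cite{BS} describes the history.

Dobbins, Holmsen, and Lee \cite{DHL} found a Tverberg-type theorem for $m$ families of convex sets in which any $m$ sets, one from each family, intersect. Holmsen, McCourt, McGinnis, and Zerbib \cite{HMMZ} then proved a continuous version of it, the \emph{topological product Tverberg theorem}.

\smallskip

The purpose of this note is to show that their theorem follows from the standard proof of the topological Tverberg theorem, once the test map is chosen suitably.

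\subsection{Main result}
We keep the notation of \cite{HMMZ}. Thus $\simplex{m}{n}$ is the simplex whose vertices are the elements of $[n]^m$. Given $i\in[m]$ and $A\subset[n]$, its face $\face{i}{A}$ is spanned by the vertices $(j_1,\dots,j_m)$ with $j_i\in A$. The parts of a partition are always nonempty.

\begin{theorem}[\cite{HMMZ}]\label{t:main}
Suppose that $p$ is a prime power and that $d$, $m$, $n$ are positive integers with
\begin{equation}\label{e:bound}
mn\geq (d+m)(p-1)+1.
\end{equation}
If $f:\simplex{m}{n}\to\R^d$ is continuous, then for some $i\in[m]$ the set $[n]$ has a partition into parts $A_1,\dots,A_p$ with
\[
f\big(\face{i}{A_1}\big)\cap\cdots\cap f\big(\face{i}{A_p}\big)\neq\emptyset .
\]
\end{theorem}

The least $n$ satisfying \eqref{e:bound} is $\lceil(\frac dm+1)(p-1)+\frac1m\rceil$, which is the value in \cite{HMMZ}. We prove Theorem \ref{t:main} in Section 2. Two variations of the argument are given in Section 3.

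\subsection{Remarks}
The only earlier proof that we know of is the original one. It builds a complex from the faces $\face{i}{A}$, passes to the nerve of its facets, and finds inside this nerve a join of $m$ auxiliary complexes. The connectivity of one factor comes from the nerve theorem. That of the others comes from \cite[Lemma 2.1]{DHL}, which is proved there with Quillen's fiber lemma and discrete Morse theory. Our proof needs none of these steps. It uses only Volovikov's theorem and the connectivity of joins, both of which are also used in \cite{HMMZ}. In particular, it does not assume the case $m=1$, which is the topological Tverberg theorem.

\smallskip

The framework of the proof is borrowed. The use of a join of $p$-point sets as configuration space goes back to Sarkaria; see \cite{Sar} and \cite[Section 6.4]{Mat}. Appending coordinates to a map, so that a property of one point is forced on all $p$ points, is the constraint method of Blagojevi\'c, Frick, and Ziegler \cite{BFZ}. Our extra coordinates are total weights of classes of vertices, as in their topological version \cite[Theorem 8.1]{BFZ} of Sober\'on's theorem on equal coefficients \cite{Sob}. We also use the usual multilinear embedding of a product of simplices in a simplex. (For Tverberg-type theorems on such products, with a different conclusion, see Simon \cite{Sim}.) What we add is the map of Lemma \ref{l:g}, together with a normalization of the configuration space that selects the index $i$.

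\section{Proof of Theorem \ref{t:main}}

\subsection{Notation}
We identify a point of $\simplex{m}{n}$ with its barycentric coordinates, which are indexed by $[n]^m$. For an $m\times n$ matrix $x=(x_{ij})$, let
\[
s_i(x)=x_{i1}+\cdots+x_{in}
\]
be its $i$th row sum. Let $Q$ be the set of nonnegative $m\times n$ matrices all of whose row sums are at most $1$. Matrices have \emph{disjoint supports} if in each position at most one of them is nonzero.

The case $p=1$ is trivial, so let $p=q^r$ with $q$ prime and $r\geq1$. We identify $[p]$ with the group $G=(\mathbb{Z}_q)^r$. Then $G$ acts on $p$-tuples by translating the indices.

\subsection{Proof outline}
We first map $Q$ to $\simplex{m}{n}$ in such a way that a row with sum $1$ confines the image to a face $\face{i}{A}$. We then find $p$ matrices with disjoint supports, the same image in $\R^d$, and the same row sums, the largest of which is $1$. A row with sum $1$ gives the partition. The matrices are supplied by the following standard result.

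\begin{theorem*}[Volovikov \cite{Vol}]
Let $G=(\mathbb{Z}_q)^r$, with $q$ prime, act on an $\ell$-connected compact polyhedron $X$ and on the sphere $S^\ell$. If neither space has a point fixed by all of $G$, then no continuous map $X\to S^\ell$ is $G$-equivariant.
\end{theorem*}

\subsection{Proof}
We begin with the map on $Q$.

\begin{lemma}\label{l:g}
There is a continuous map $g:Q\to\simplex{m}{n}$ such that, for all $x\in Q$ and $i\in[m]$,
\[
s_i(x)=1\quad\Longrightarrow\quad g(x)\in\sigma^{(i)}\big(\{j: x_{ij}>0\}\big).
\]
\end{lemma}

\begin{proof}
Fill up each row evenly until its sum is $1$, and take the product of the rows. That is, put
\[
\bar x_{ij}=x_{ij}+\frac{1-s_i(x)}{n},
\qquad
g(x)_{(j_1,\dots,j_m)}=\bar x_{1j_1}\bar x_{2j_2}\cdots\bar x_{mj_m}.
\]
These coordinates are nonnegative, depend continuously on $x$, and add up to $\prod_i s_i(\bar x)=1$. If $s_i(x)=1$, then the $i$th row is unchanged, so the coordinate at $(j_1,\dots,j_m)$ vanishes unless $x_{ij_i}>0$.
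\end{proof}

\noindent\emph{The configuration space.}
Let $X$ consist of the $p$-tuples $(x^1,\dots,x^p)$ of nonnegative $m\times n$ matrices with disjoint supports such that
\begin{equation}\label{e:norm}
\max_{i,k}\, s_i(x^k)=1 .
\end{equation}
Note that every $x^k$ lies in $Q$. If we required the sum of the numbers $s_i(x^k)$ to be $1$, instead of their maximum, we would get the standard realization of the join of $mn$ copies of the discrete set $[p]$, one copy for each matrix position. Rescaling is a homeomorphism between the two spaces, so $X$ is $(mn-2)$-connected \cite[Proposition 4.4.3]{Mat}. By \eqref{e:bound}, it is therefore $\ell$-connected for
\[
\ell=(d+m)(p-1)-1.
\]
No point of $X$ is fixed by $G$, because $p$ equal matrices with disjoint supports are zero.

\smallskip

\noindent\emph{The test map.}
Define $F:Q\to\R^{d+m}$ by
\[
F(x)=\big(f(g(x)),\,s_1(x),\dots,s_m(x)\big).
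\]
We claim that some point of $X$ satisfies
\begin{equation}\label{e:equal}
F(x^1)=F(x^2)=\cdots=F(x^p).
\end{equation}
If not, take the tuple $(F(x^1),\dots,F(x^p))$, subtract from each entry the average of the $p$ entries, and scale the result to unit length. This gives a continuous $G$-equivariant map from $X$ to the unit sphere of
\[
W=\big\{(w_1,\dots,w_p)\in(\R^{d+m})^p : w_1+\cdots+w_p=0\big\}.
\]
The sphere has dimension $\ell$. It has no point fixed by $G$, since a fixed vector of $W$ has equal entries and so is zero. This contradicts Volovikov's theorem and proves the claim.

\smallskip

\noindent\emph{The partition.}
Take a point of $X$ satisfying \eqref{e:equal}. By \eqref{e:norm}, there is an $i$ such that $s_i(x^k)=1$ for some $k$. By \eqref{e:equal}, we then have $s_i(x^k)=1$ for every $k$. Hence the sets
\[
A_k=\{j\in[n]: x^k_{ij}>0\},\qquad k\in[p],
\]
are nonempty, and they are pairwise disjoint by the definition of $X$. Lemma \ref{l:g} gives $g(x^k)\in\face{i}{A_k}$. By \eqref{e:equal} again, the point $f(g(x^k))$ does not depend on $k$, so it lies in all of the sets $f\big(\face{i}{A_k}\big)$. Finally, add the unused elements of $[n]$ to $A_1$. This only enlarges $\face{i}{A_1}$, and yields the required partition. \qed

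\section{Final remarks}

Lemma \ref{l:g} also reduces Theorem \ref{t:main} to its own case $m=1$. View $\Delta(mn)$ as the set of nonnegative $m\times n$ matrices whose entries add up to $1$, and let $\mu(x)=\max_i s_i(x)>0$. Condition \eqref{e:bound} is exactly what is needed to apply the topological Tverberg theorem to the map
\[
\Delta(mn)\to\R^{d+m-1},\qquad
x\mapsto\Big(f\big(g(x/\mu(x))\big),\,s_1(x),\dots,s_{m-1}(x)\Big).
\]
We get matrices $x^1,\dots,x^p$ with disjoint supports and a common image. They agree in the first $m-1$ row sums, hence in the last one, and hence in $\mu$. After division by $\mu$ they form a point of $X$ satisfying \eqref{e:equal}, and the partition is read off as before.

\smallskip

The sides of the array need not be equal. Theorem \ref{t:main} holds for the simplex with vertex set $[n_1]\times\cdots\times[n_m]$, with a partition of some $[n_i]$ in the conclusion, whenever the $n_i$ are positive integers with
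\[
n_1+\cdots+n_m\geq(d+m)(p-1)+1 .
\]
Indeed, give the $i$th row length $n_i$, and divide by $n_i$ in the definition of $\bar x_{ij}$. Then $X$ is homeomorphic to a join of $n_1+\cdots+n_m$ copies of $[p]$, and the rest of the proof is unchanged. A transversal theorem for families of convex sets of unequal sizes, which corresponds to $p=2$, was proved earlier by Holmsen \cite{Hol}.

\smallskip

Dobbins, Holmsen, and Lee \cite{DHL} conjectured that for affine $f$ the number $p$ need not be a prime power. The reduction above does not settle this, because the map to which it applies the topological Tverberg theorem is in general not affine even when $f$ is.

\end{document}
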